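\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\realpart}{\mathop{\rm Re}\nolimits}
\newcommand{\imagpart}{\mathop{\rm Im}\nolimits}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Modular-type transformations and zeros on the critical line]
{Modular-type transformations, surfaces of infinite area and zeros on the
critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every square-integrable real form on a Hecke group of infinite area has a
Dirichlet series for which all but $O(T)$ of the zeros up to height $T$ are
simple and on the critical line. The zeros are asymptotically evenly spaced,
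and the order of the error term is best possible. The same holds for the
$\Xi$-function of a Ramanujan--Guinand formula attached to the
Patterson--Sullivan measure. The conclusion for almost all zeros extends to
Fuchsian groups of convergence type. No unproved hypothesis is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

In 1914, G.~H.~Hardy \cite{hardy} proved that the Riemann $\Xi$-function has
infinitely many real zeros. His starting point was the evaluation
\begin{equation}
\label{hardy-int}
\frac{2}{\pi}\int_{0}^{\infty}\frac{\Xi(t)}{t^{2}+\frac14}\cos(t\log\alpha)\,dt
=\frac{1}{\sqrt{\alpha}}-2\sqrt{\alpha}\sum_{n=1}^{\infty}e^{-\pi n^{2}\alpha^{2}},
\end{equation}
whose symmetry under $\alpha\to1/\alpha$ is Jacobi's theta transformation.
A.~Dixit and V.~H.~Moll \cite{dixit-moll} studied a family of such
\textit{modular-type transformations}, obtained by squaring the functional
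equation of $\zeta(s)$. The basic member of this family is the formula of
Ramanujan and Guinand \cite{guinand} for the series
\begin{equation}
\label{rg-series}
\sum_{n=1}^{\infty}\sigma_{-z}(n)n^{z/2}K_{z/2}(2\pi n\alpha).
\end{equation}
Its holomorphic counterpart is Hecke's transformation \cite{hecke-1936}
\begin{equation}
\label{hecke-eq}
f(-1/\tau)=\pm(\tau/i)^{k}f(\tau),\qquad
f(\tau)=\sum_{n=1}^{\infty}a_{n}n^{(k-1)/2}e^{2\pi in\tau/\lambda}.
\end{equation}

Each of these transformations is equivalent to a functional equation for a
Dirichlet series, and so has a $\Xi$-function of its own. The question raised
by Hardy's theorem is how many zeros of this function are real. The strongest
unconditional answers for the classical examples give a positive proportion:
slightly more than two thirds for $\zeta(s)$ \cite{alpoge-furman}, and smaller
constants for cusp forms \cite{hafner-1983,hafner-1987}. These examples all
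come from surfaces of finite area.

Hecke's theory has a second half. For $\lambda>2$, the group $G(\lambda)$
generated by
\[
S:\tau\mapsto-1/\tau\qquad\text{and}\qquad U:\tau\mapsto\tau+\lambda
\]
has a fundamental domain
\[
\mathcal{F}=\{\tau=x+iy\in\HH:\ |x|\le\lambda/2,\ |\tau|\ge1\}
\]
of infinite area, and \eqref{hecke-eq} has infinitely many independent
solutions. The purpose of this paper is to show that, in this range,
\textit{every} real square-integrable solution has a $\Xi$-function with almost
all of its zeros real and simple. There are about $\pi^{-1}T\log T$ zeros up to
height $T$, and only $O(T)$ of them are exceptions.

Section \ref{sec-example} derives an analogue of the Ramanujan--Guinand formula
for $G(\lambda)$, together with its integral representation. Section
\ref{sec-hecke} describes the holomorphic examples. The results are stated in
Section \ref{sec-statements} and proved in Section \ref{sec-proofs}. Section
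\ref{sec-related} compares the method with earlier ones, and Section
\ref{sec-future} lists what remains open.

\section{An example of Ramanujan--Guinand type}
\label{sec-example}

Fix $\lambda>2$. Let $\delta$ be the abscissa of convergence of
$\sum_{\gamma\in G(\lambda)}\|\gamma\|^{-2s}$, where $\|\gamma\|$ is the
Euclidean norm of a matrix of determinant $1$ representing $\gamma$. The
following facts about finitely generated Fuchsian groups of the second kind
with a cusp are used.

\begin{enumerate}
\item[(i)] The exponent satisfies $\frac12<\delta<1$
\cite{beardon-1968,beardon-1971}.
\item[(ii)] The limit set carries a nonzero positive measure $\nu$, locally
finite on $\mathbb{R}$ and without atoms, such that
$\nu(\gamma E)=\int_{E}|\gamma'(u)|^{\delta}\,d\nu(u)$ for all $\gamma$ in the
group. It is unique up to a constant factor \cite{patterson,sullivan}.
\item[(iii)] The invariant function
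\begin{equation}
\label{base}
\varphi_{0}(x+iy)=\int_{\mathbb{R}}
\left(\frac{y}{(x-u)^{2}+y^{2}}\right)^{\delta}d\nu(u)
\end{equation}
is square-integrable on $\mathcal{F}$ with respect to $y^{-2}dx\,dy$
\cite{patterson,sullivan}.
\end{enumerate}

The Patterson--Sullivan measure $\nu$ has period $\lambda$, and it is even by
uniqueness. Give one period mass $1$, and define
\begin{equation}
\nu_{n}=\int_{-\lambda/2}^{\lambda/2}\cos\left(\frac{2\pi nu}{\lambda}\right)d\nu(u),
\qquad z=2\delta-1\in(0,1).
\end{equation}
The numbers $\nu_{n}$, $n\ge1$, do not all vanish, since $\nu$ lives on a
Cantor set. They take the place of $\sigma_{-z}(n)$ in \eqref{rg-series}. Put
\begin{gather}
F_{\lambda}(s)=\sum_{n=1}^{\infty}\frac{\nu_{n}n^{z/2}}{n^{s}},\label{def-Flambda}\\
\Lambda_{\lambda}(s)=\left(\frac{\lambda}{\pi}\right)^{s}
\Gamma\left(\frac{s}{2}+\frac{z}{4}\right)
\Gamma\left(\frac{s}{2}-\frac{z}{4}\right)F_{\lambda}(s),\\
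\Xi_{\lambda}(t)=-\left(t^{2}+(1-\delta)^{2}\right)
\Lambda_{\lambda}\left(\tfrac12+it\right).
\end{gather}

\begin{theorem}
\label{thm-rg}
Let $C=(\lambda/\pi)^{z/2}\,\Gamma(z/2)$. The function $\Xi_{\lambda}$ is entire
and even. If $\alpha,\beta>0$ and $\alpha\beta=1$, then
\begin{align}
&\sqrt{\alpha}\left(C\alpha^{-z/2}
+4\sum_{n=1}^{\infty}\nu_{n}n^{z/2}K_{z/2}\left(\frac{2\pi n\alpha}{\lambda}\right)\right)
\label{rg-new}\\
&\quad=\sqrt{\beta}\left(C\beta^{-z/2}
+4\sum_{n=1}^{\infty}\nu_{n}n^{z/2}K_{z/2}\left(\frac{2\pi n\beta}{\lambda}\right)\right)
\nonumber\\
&\quad=C\left(\alpha^{1-\delta}+\beta^{1-\delta}\right)
-\frac{1}{\pi}\int_{0}^{\infty}
\frac{\Xi_{\lambda}(t)}{t^{2}+(1-\delta)^{2}}\cos(t\log\alpha)\,dt.\nonumber
\end{align}
\end{theorem}

\begin{proof}
For real $v\ne0$,
\[
\int_{\mathbb{R}}\left(\frac{y}{u^{2}+y^{2}}\right)^{\delta}e^{-2\pi iuv}\,du
=\frac{2\pi^{\delta}}{\Gamma(\delta)}|v|^{z/2}\sqrt{y}\,K_{z/2}(2\pi|v|y),
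\]
and the value at $v=0$ is $\sqrt{\pi}\,\Gamma(z/2)y^{1-\delta}/\Gamma(\delta)$.
Therefore $\varphi_{0}$ is a constant multiple of
\begin{equation}
\label{Phi}
\Phi(x+iy)=Cy^{1-\delta}+4\sqrt{y}\sum_{n=1}^{\infty}\nu_{n}n^{z/2}
K_{z/2}\left(\frac{2\pi ny}{\lambda}\right)\cos\left(\frac{2\pi nx}{\lambda}\right).
\end{equation}
The first equality in \eqref{rg-new} is $\Phi(i\alpha)=\Phi(i/\alpha)$.

Let $r(y)=\Phi(iy)-Cy^{1-\delta}$. The Mellin transform of the Bessel function
gives $\Lambda_{\lambda}(\frac12+w)=\int_{0}^{\infty}r(y)y^{w-1}dy$ for large
$\realpart w$. Now use $r(y)=r(1/y)+Cy^{\delta-1}-Cy^{1-\delta}$ on $0<y<1$ to
obtain
\begin{equation}
\label{continuation}
\Lambda_{\lambda}\left(\tfrac12+w\right)
=\int_{1}^{\infty}r(y)\left(y^{w}+y^{-w}\right)\frac{dy}{y}
-\frac{C}{1-\delta-w}-\frac{C}{1-\delta+w}.
\end{equation}
The integral is entire, even and bounded in vertical strips. This proves the
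assertion about $\Xi_{\lambda}$. In the strip $|\realpart w|<1-\delta$, the
right-hand side of \eqref{continuation} is the Mellin transform of
$r(y)-Cy^{\delta-1}$. Inversion on $\realpart w=0$ gives the last line of
\eqref{rg-new}.
\end{proof}

\section{Examples from Hecke}
\label{sec-hecke}

In this paper, a \textit{Hecke form} of weight $k>0$ is a nonzero holomorphic
function on $\HH$ that satisfies \eqref{hecke-eq} with real $a_{n}$. Its
Dirichlet series is $F(s)=\sum a_{n}n^{-s}$. The function $y^{k}|f|^{2}$ is
invariant under $G(\lambda)$, and $f$ is called \textit{square-integrable} if
\begin{equation}
\iint_{\mathcal{F}}y^{k}|f(x+iy)|^{2}\,\frac{dx\,dy}{y^{2}}<\infty.
\end{equation}
The coefficients of such a form have polynomial growth, by Lemma
\ref{lem-thin} below. Hecke's theorem \cite{hecke-1936} then states that
\begin{equation}
\label{hecke-fe}
\Lambda(s)=\left(\frac{\lambda}{2\pi}\right)^{s}
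\Gamma\left(s+\frac{k-1}{2}\right)F(s)
\end{equation}
is entire, is bounded in vertical strips and satisfies
$\Lambda(s)=\pm\Lambda(1-s)$, with the sign in \eqref{hecke-eq}.

These forms are plentiful. The next result uses Hecke's construction by
conformal mapping; see \cite{hecke-1936} and \cite{berndt-knopp}.

\begin{proposition}
\label{prop-exist}
Let $\lambda>2$, choose a sign in \eqref{hecke-eq}, and let $a_{1},\dots,a_{M}$
be real numbers, not all zero. Then there is a square-integrable Hecke form of
weight $2$ with this sign and these first $M$ coefficients.
\end{proposition}

\begin{proof}
Let $g$ map the region $\{\tau\in\HH:0<x<\lambda/2,\ |\tau|>1\}$ conformally
onto the upper half of the unit disk, sending $1,\lambda/2,\infty$ to
$1,-1,0$. Then $0<g(i)<1$. By reflection, $g$ extends to a
$G(\lambda)$-invariant holomorphic function on $\HH$. It has an expansion
$g=g_{1}q+g_{2}q^{2}+\cdots$ in $q=e^{2\pi i\tau/\lambda}$, with real
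coefficients and $g_{1}\ne0$.

The zeros of $1-g/g(i)$ are the points equivalent to $i$, and they are double.
Thus this function has a holomorphic square root $h$ that tends to $1$ as
$y\to\infty$. It satisfies $h(\tau+\lambda)=h(\tau)$, and its simple zero at
$i$ forces $h(-1/\tau)=-h(\tau)$. For a nonzero real polynomial $P$, the
functions
\begin{equation}
\frac{1}{i}P(g)\,g'\qquad\text{and}\qquad\frac{1}{i}P(g)\,\frac{g'}{h}
\end{equation}
are then Hecke forms of weight $2$, with signs $-$ and $+$ respectively. The
change of variables $w=g(\tau)$ turns their squared norms into the integrals of
$|P(w)|^{2}$ and $|P(w)|^{2}/|1-w/g(i)|$ over the unit disk, which are finite.
The first $M$ Fourier coefficients depend on the first $M$ coefficients of $P$
through an invertible triangular system.
\end{proof}

\section{The zeros. Statements of the results}
\label{sec-statements}

Write $s=\sigma+it$. A \textit{series of degree two} is a nonzero Dirichlet
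series $F(s)=\sum a_{n}n^{-s}$, convergent in some half-plane, with the
following property. For some $Q>0$ and $\mu_{1},\mu_{2}\in\mathbb{C}$, the
function
\[
\Lambda(s)=G(s)F(s),\qquad
G(s)=Q^{s}\,\Gamma\left(\frac{s+\mu_{1}}{2}\right)\Gamma\left(\frac{s+\mu_{2}}{2}\right),
\]
is meromorphic with finitely many poles, is bounded as $|t|\to\infty$ in every
vertical strip, and satisfies
\begin{equation}
\label{fe}
\Lambda(s)=\omega\,\overline{\Lambda(1-\bar s)},\qquad|\omega|=1.
\end{equation}
The series $F_{\lambda}$ is of this type by \eqref{continuation}. So are the
series in \eqref{hecke-fe}, by the duplication formula.

Let $0<t_{1}\le t_{2}\le\cdots$ be the ordinates of the zeros of $\Lambda$ in
the upper half-plane, repeated according to multiplicity. Let $N(T)$ be the
number of zeros with $0<t_{j}\le T$, and let $N^{*}(T)$ be the number of these
that are simple and lie on $\sigma=\frac12$. The zeros are called
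\textit{evenly spaced} if, for every $\varepsilon>0$,
\begin{equation}
\#\left\{j:\ t_{j}\le T,\ \left|(t_{j+1}-t_{j})\log t_{j}-\pi\right|>\varepsilon\right\}
=o(N(T)).
\end{equation}

The main result is stated first.

\begin{theorem}
\label{thm-main}
Let $\lambda>2$. Let $F$ be the Dirichlet series of a square-integrable Hecke
form of any weight, or the series $F_{\lambda}$ in \eqref{def-Flambda}. Then
\begin{equation}
\label{main}
N(T)=\frac{T}{\pi}\log T+O(T)\qquad\text{and}\qquad N(T)-N^{*}(T)=O(T).
\end{equation}
Moreover, the zeros are evenly spaced.
\end{theorem}

In particular, almost all zeros of the function $\Xi_{\lambda}$ in
\eqref{rg-new} are real and simple. An elliptic curve over $\mathbb{Q}$ has
conductor at least $11$. Thus Proposition \ref{prop-exist}, with $\lambda$ the
square root of the conductor, gives the following special case.

\begin{corollary}
Let $E$ be an elliptic curve over $\mathbb{Q}$ and let $M\ge1$. There is an
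entire Dirichlet series, with the same functional equation and the same first
$M$ coefficients as $L(E,s+\frac12)$, that satisfies \eqref{main}.
\end{corollary}

The bound on the number of exceptions cannot be improved.

\begin{proposition}
\label{prop-sharp}
For every $\lambda>2$ there is a square-integrable Hecke form with
$N(T)-N^{*}(T)\gg T$.
\end{proposition}

The next theorem allows larger groups, which need not be finitely generated. A
discrete group $\Gamma\subset PSL(2,\mathbb{R})$ is of \textit{convergence
type} if $\sum_{\gamma\in\Gamma}\|\gamma\|^{-2}<\infty$. This is the condition
that $\Gamma\backslash\HH$ has a Green function.

\begin{theorem}
\label{thm-transient}
Let $\Gamma\supset G(\lambda)$ be a discrete group of convergence type in which
$U$ generates the stabilizer of $\infty$. Let $f$ be a Hecke form such that
$y^{k}|f|^{2}$ is $\Gamma$-invariant and integrable on $\Gamma\backslash\HH$.
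Then its Dirichlet series satisfies $N^{*}(T)\sim N(T)\sim\pi^{-1}T\log T$, and
its zeros are evenly spaced.
\end{theorem}

Both theorems are deduced from a criterion that involves only the size of the
coefficients.

\begin{theorem}
\label{thm-criterion}
Let $F$ be a series of degree two with $\sum|a_{n}|^{2}/n<\infty$.
\begin{enumerate}
\item[(a)] Then $N(T)=\pi^{-1}T\log T+O(T)$ and $N^{*}(T)\sim N(T)$, and the
zeros are evenly spaced.
\item[(b)] If $\sum|a_{n}|^{2}n^{-\theta}<\infty$ for some $\theta<1$, then
$N(T)-N^{*}(T)=O(T)$.
\end{enumerate}
\end{theorem}

\begin{note}
\label{note-finite}
For a cusp form on a surface of finite area, $\sum_{n\le X}|a_{n}|^{2}/n$ grows
like $\log X$, because the Eisenstein series has a pole at $s=1$. For a group
of convergence type, the Eisenstein series converges at that point. This is the
only place where infinite area enters.
\end{note}

\section{Proofs}
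\label{sec-proofs}

Implied constants may depend on the series and on the group. Two classical
tools are used. The first is the mean value theorem \cite{mv}: for an interval
$J$ of length $O(T)$ and an absolutely convergent series,
\begin{equation}
\label{mvt}
\int_{J}\Big|\sum_{n}c_{n}n^{-it}\Big|^{2}dt\ll\sum_{n}(T+n)|c_{n}|^{2}.
\end{equation}
For the second, let $\psi$ be holomorphic for large $t$ and of polynomial growth
in every vertical strip, with $|\psi-1|\le\frac12$ on $\sigma=\sigma_{1}$. Then
$\arg\psi$ changes by $O(\log T)$ along a zero-free horizontal segment of
bounded length ending at $\sigma_{1}+iT$. Littlewood's lemma gives, for fixed
$\sigma_{0}<\sigma_{1}$,
\begin{equation}
\label{littlewood}
2\pi\sum_{\rho}(\realpart\rho-\sigma_{0})
=\int_{T}^{2T}\log\left|\frac{\psi(\sigma_{0}+it)}{\psi(\sigma_{1}+it)}\right|dt
+O_{\psi}(\log T).
\end{equation}
The sum is over the zeros of $\psi$ with
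$\sigma_{0}<\realpart\rho<\sigma_{1}$ and $T<\imagpart\rho\le2T$. See
\cite[Sections 9.4 and 9.9]{titchmarsh}.

\smallskip

Let $F$ be as in Theorem \ref{thm-criterion}. Then $a_{n}\ll\sqrt{n}$, so the
series converges absolutely for $\sigma>\frac32$. Multiply $F$ by a constant so
that $\omega=1$. Choose a polynomial $R$, a product of factors
$(s-\rho)(1-\bar\rho-s)$, such that $\xi=R\Lambda$ is entire and $RG$ has no
poles in $\sigma\ge-1$. Then $\xi(s)=\overline{\xi(1-\bar s)}$.

Let $a_{n_{0}}$ be the first nonzero coefficient. Write $\xi=HD$, where
\[
H(s)=a_{n_{0}}n_{0}^{-s}R(s)G(s),\qquad
D(s)=\sum_{n\ge n_{0}}\frac{a_{n}}{a_{n_{0}}}\left(\frac{n}{n_{0}}\right)^{-s}.
\]
For $M\ge n_{0}$, let $D_{M}$ be the part of $D$ with $n\le M$. Fix
$\sigma_{1}\ge3$ so that the absolute values of the terms of $D(\sigma_{1})$
after the first have sum at most $\frac14$.

Let $w=u+iv$. Stirling's formula gives
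\begin{equation}
\label{ratio}
\frac{H(s+w)}{H(s)}\ll t^{u}e^{2|v|}
\end{equation}
for large $t$ and all real $v$, when $\sigma$ and $u$ are bounded and
$\sigma+u\ge-1$. It also shows that a continuous argument $\vartheta(t)$ of
$H(\frac12+it)$ satisfies
\begin{equation}
\label{theta}
\vartheta'(t)=\log t+O(1).
\end{equation}

For large $t$, define the holomorphic function
\begin{equation}
\label{def-B}
B(s)=\frac{1}{2\pi i\,H(s)}\int_{c-i\infty}^{c+i\infty}\xi(s+w)e^{w^{2}}\frac{dw}{w}.
\end{equation}
The integral does not depend on $c>0$.

\begin{lemma}
\label{lem-B}
For large $t$, the functions $B$ and $D$ have polynomial growth in vertical
strips, $|B(\sigma_{1}+it)-1|\le\frac12$, and
\begin{equation}
\label{real-part}
\xi\left(\tfrac12+it\right)=2\left|H\left(\tfrac12+it\right)\right|
\realpart\left(e^{i\vartheta(t)}B\left(\tfrac12+it\right)\right).
\end{equation}
Furthermore,
\begin{equation}
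\label{count}
N(2T)-N(T)=\frac{\vartheta(2T)-\vartheta(T)}{\pi}+O(\log T)
=\frac{T}{\pi}\log T+O(T).
\end{equation}
\end{lemma}

\begin{proof}
Move the line in \eqref{def-B} to $u=-c$ and apply the functional equation. The
residue at $w=0$ gives
\begin{equation}
\label{split}
\xi(s)=H(s)B(s)+\overline{H(1-\bar s)B(1-\bar s)},
\end{equation}
which contains \eqref{real-part}. Taking $c$ with $\sigma+c\ge2$ in
\eqref{def-B} and using \eqref{ratio} shows that $B$ has polynomial growth.
Then \eqref{split} gives the same for $D$. For $\sigma=\sigma_{1}$, moving the
line to $u=-1$ yields $B(s)=D(s)+O(1/t)$.

At large heights, the zeros of $\xi$ are those of $\Lambda$, and they lie in
$1-\sigma_{1}<\sigma<\sigma_{1}$. Increase $T$ slightly, if necessary, so that
$T$ and $2T$ are not ordinates. By symmetry, $\pi(N(2T)-N(T))$ is the change of
$\arg\xi$ along the path with vertices $\frac12+iT$, $\sigma_{1}+iT$,
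$\sigma_{1}+2iT$, $\frac12+2iT$. The factor $H$ contributes
$\vartheta(2T)-\vartheta(T)$, and the factor $D$ contributes $O(\log T)$.
\end{proof}

The next lemma shows that $B$ is close in mean square to a Dirichlet polynomial
whose length does not depend on the height.

\begin{lemma}
\label{lem-mean}
Fix $M\ge n_{0}$. For $\frac14\le\sigma\le\frac34$ and large $T$,
\begin{multline}
\label{mean}
\frac{1}{T}\int_{T/2}^{3T}|B(\sigma+it)-D_{M}(\sigma+it)|^{2}dt\\
\ll\sum_{n>M}\frac{|a_{n}|^{2}}{n^{2\sigma}}\min\left(1,\frac{T^{3}}{n^{3}}\right)
+O_{M}(T^{-2}),
\end{multline}
where the constant in front of the sum does not depend on $M$.
\end{lemma}

\begin{proof}
Take $c=2$ in \eqref{def-B} and write $D=D_{T}+(D-D_{T})$. For the first part,
move the line to $u=-1$. Then \eqref{ratio} gives
\begin{multline*}
B(s)-D_{T}(s)\ll\frac{1}{T}\int_{\mathbb{R}}|D_{T}(s-1+iv)|e^{-v^{2}/2}dv\\
+T^{2}\int_{\mathbb{R}}|(D-D_{T})(s+2+iv)|e^{-v^{2}/2}dv.
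\end{multline*}
By the Cauchy--Schwarz inequality and \eqref{mvt}, the mean squares of these
two terms are at most constant multiples of
\[
\sum_{n\le T}\frac{|a_{n}|^{2}}{n^{2\sigma}}\,\frac{n^{2}}{T^{2}}
\qquad\text{and}\qquad
\sum_{n>T}\frac{|a_{n}|^{2}}{n^{2\sigma}}\,\frac{T^{3}}{n^{3}}.
\]
The terms $n\le M$ contribute $O_{M}(T^{-2})$. Finally, apply \eqref{mvt} to
$D_{T}-D_{M}$.
\end{proof}

\noindent
\textit{\textbf{Proof of Theorem \ref{thm-criterion}(a)}}. The formula for
$N(T)$ follows from \eqref{count}. For the other assertions it is enough to
treat the range $T<t\le2T$ and then to add over dyadic ranges. Put $L=\log T$
and $\mathcal{N}=N(2T)-N(T)$. Fix a large integer $K$, let $\eta=e^{-K}$, and
choose $M\ge n_{0}$ so that
\begin{equation}
\label{choice-M}
\sum_{n>M}\frac{|a_{n}|^{2}}{n}\le\frac{\eta^{4}}{K^{2}}.
\end{equation}
From now on $T$ is large in terms of $K$ and $M$, and implied constants do not
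depend on these two parameters.

Divide $(T,2T]$ into consecutive intervals of length $K\pi/L$, and discard the
shorter piece at the end. There are $(1+o(1))\mathcal{N}/K$ intervals. Call an
interval $J$ \textit{good} if
\begin{equation}
\label{good}
\sup_{t\in J}\left|D_{M}\left(\tfrac12+it\right)\right|>\eta
\qquad\text{and}\qquad
\sup_{t\in J}\left|(B-D_{M})\left(\tfrac12+it\right)\right|\le\eta^{2}.
\end{equation}
It is shown first that all but a proportion $O(1/K)$ of the intervals are good.

Apply \eqref{littlewood} to $\psi=D_{M}$. Its left-hand side is nonnegative, so
\[
\int_{T}^{2T}\log\left|D_{M}\left(\tfrac12+it\right)\right|dt\ge-T.
\]
The positive part of the integrand is at most $|D_{M}|^{2}$, whose integral is
$O(T)$ by \eqref{mvt}. Hence the negative part also has integral $O(T)$. The
set where $|D_{M}|\le\eta$ therefore has measure $O(T/K)$. This deals with the
first condition in \eqref{good}.

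If $|\sigma-\frac12|\le1/L$, then
$n^{-2\sigma}\min(1,T^{3}/n^{3})\le e^{2}/n$. Apply the mean value inequality
for $|B-D_{M}|^{2}$ on disks of radius $1/L$. With \eqref{mean} and
\eqref{choice-M}, this yields
\begin{align*}
\sum_{J}\sup_{t\in J}\left|(B-D_{M})\left(\tfrac12+it\right)\right|^{2}
&\ll L^{2}\int_{1/2-1/L}^{1/2+1/L}\int_{T/2}^{3T}|B-D_{M}|^{2}\,dt\,d\sigma\\
&\ll\frac{\eta^{4}\mathcal{N}}{K^{2}}.
\end{align*}
Thus the second condition fails for $O(\mathcal{N}/K^{2})$ intervals, as
required.

Now let $J$ be good. Choose $t_{J}\in J$ such that
$d_{J}=D_{M}(\frac12+it_{J})$ has $|d_{J}|>\eta$. The derivative of $D_{M}$ on
the critical line is bounded in terms of $M$, and $J$ has length $K\pi/L$.
Hence $|B(\frac12+it)/d_{J}-1|\le2\eta$ on $J$. By \eqref{theta} and
\eqref{real-part}, there is a real constant $\phi_{J}$ such that
\begin{equation}
\left|\frac{\xi(\frac12+it)}{2\,|d_{J}H(\frac12+it)|}-\cos(Lt+\phi_{J})\right|
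\le3\eta\qquad(t\in J).
\end{equation}
Since $\sin4\eta>3\eta$, the real function $\xi(\frac12+it)$ changes sign in
$J$ within $4\eta/L$ of each of $K-2$ consecutive zeros of this cosine. Mark
one zero of $\xi$ near each of them.

The marked zeros are distinct and on the critical line, and their number is
$(1-O(1/K))\mathcal{N}$. After one copy of each is removed, only
$O(\mathcal{N}/K)$ zeros remain, counted with multiplicity. Thus all but
$O(\mathcal{N}/K)$ marked zeros are simple. There are also
$(1-O(1/K))\mathcal{N}$ pairs of neighboring marked zeros in a common good
interval, and each pair is at distance $(\pi+O(\eta))/L$. All but
$O(\mathcal{N}/K)$ of these pairs are consecutive terms of the sequence
$t_{j}$. Finally, $\log t_{j}=L+O(1)$ and $K$ is arbitrary. \qed

\medskip

\noindent
\textit{\textbf{Proof of Theorem \ref{thm-criterion}(b)}}. It may be assumed
that $\theta\ge\frac12$. Take $\sigma_{0}=\theta/2<\frac12$. Lemma
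\ref{lem-mean} with $M=n_{0}$ shows that $B$ has bounded mean square on
$\sigma=\sigma_{0}$. Therefore the right-hand side of \eqref{littlewood}, with
$\psi=B$, is at most $O(T)$.

Consider the rectangle $\frac12\le\sigma\le\sigma_{1}$, $T\le t\le2T$, with $T$
increased slightly so that $B$ and $\xi$ have no zeros on its horizontal sides.
Let $m_{0}$ and $m_{+}$ count, with multiplicity, the zeros of $B$ on its left
side and in its interior. Each such zero contributes at least
$\frac12-\sigma_{0}$ to the sum in \eqref{littlewood}. Hence
\begin{equation}
\label{few}
m_{0}+m_{+}\ll T.
\end{equation}

On $[T,2T]$, write $B(\frac12+it)=b(t)e^{i\phi(t)}$ with $b$ and $\phi$ real and
continuous. This is done by first dividing by the real polynomial in $t$ that
has the same zeros. Apply the argument principle to the rectangle, indented
to the right at the zeros on its left side. The other three sides contribute
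$O(\log T)$, and so
\[
\phi(2T)-\phi(T)=-2\pi m_{+}-\pi m_{0}+O(\log T)=O(T).
\]
By \eqref{real-part}, $\xi(\frac12+it)$ vanishes whenever
$\vartheta(t)+\phi(t)\in\frac{\pi}{2}+\pi\mathbb{Z}$. In view of \eqref{count},
there are at least $\mathcal{N}-O(T)$ \textit{distinct} zeros on the critical
line in this range. If $\mathcal{N}^{*}$ of these are simple, then their number
is at most $\mathcal{N}^{*}+\frac12(\mathcal{N}-\mathcal{N}^{*})$. It follows
that $\mathcal{N}-\mathcal{N}^{*}\ll T$. Summation over dyadic ranges completes
the proof. \qed

\medskip

It remains to estimate the coefficients. Let $\Gamma$ be a discrete group in
which $U$ generates the stabilizer $\Gamma_{\infty}$ of $\infty$. Denote the
entries of $\gamma\in\Gamma$ by $a,b,c,d$. If $c\ne0$, then $|c|\ge1/\lambda$ by
Shimizu's lemma. The double coset $\Gamma_{\infty}\gamma\Gamma_{\infty}$
contains an element with $|a|,|d|\le\lambda|c|/2$, and then $b=(ad-1)/c\ll|c|$.
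Consequently
\begin{equation}
\label{Z}
Z(\theta):=\sum_{\substack{\gamma\in\Gamma_{\infty}\backslash\Gamma/\Gamma_{\infty}\\ c\ne0}}
|c|^{-2\theta}\ll\sum_{\gamma\in\Gamma}\|\gamma\|^{-2\theta}.
\end{equation}
For a nonnegative $\Gamma$-invariant function $W$, the unfolding method of
Rankin and Selberg gives
\begin{equation}
\label{unfold}
\int_{0}^{1}\!\int_{0}^{\lambda}W(x+iy)\,y^{\theta}\,\frac{dx\,dy}{y^{2}}
=\iint_{\Gamma\backslash\HH}W(\tau)E_{\theta}(\tau)\,\frac{dx\,dy}{y^{2}},
\end{equation}
where
\[
E_{\theta}(\tau)=\sum_{\substack{\gamma\in\Gamma_{\infty}\backslash\Gamma\\
\imagpart\gamma\tau\le1}}(\imagpart\gamma\tau)^{\theta}.
\]

\begin{lemma}
\label{lem-thin}
Let $\lambda>2$. For a square-integrable Hecke form,
$\sum|a_{n}|^{2}n^{-\theta}$ converges when $\delta<\theta<1$. For the
coefficients $a_{n}=\nu_{n}n^{z/2}$ of $F_{\lambda}$, it converges when
$\max(\delta,2-2\delta)<\theta<1$.
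\end{lemma}

\begin{proof}
Take $\Gamma=G(\lambda)$ and put $\kappa=1/(\lambda-1)<1$. If $|u|\le1$ and
$j\ne0$, then $|SU^{j}u|\le\kappa$. Since $S\infty=0$, induction on the length
of a reduced word shows that every finite point $u$ in the orbit of $\infty$
lies within $\kappa$ of $\lambda\mathbb{Z}$. Every $\tau\in\mathcal{F}$ has
distance at least $1$ from $\lambda\mathbb{Z}$. Thus $|\tau-u|\ge1-\kappa$, and
so
\[
|\tau-u|^{2}\gg(x-u)^{2}+(1+y)^{2}.
\]
Now $\imagpart\gamma\tau=y/(c^{2}|\tau-u|^{2})$ with $u=\gamma^{-1}\infty$.
Within one double coset, $u$ runs once through a class modulo $\lambda$. Since
$\theta>\delta>\frac12$, it follows from \eqref{Z} that
\begin{equation}
\label{E-bound}
E_{\theta}(\tau)\ll1+Z(\theta)\,y^{\theta}(1+y)^{1-2\theta}\ll(1+y)^{1-\theta}
\qquad(\tau\in\mathcal{F}).
\end{equation}

Take $W=y^{k}|f|^{2}$ in \eqref{unfold}. This function is integrable on
$\mathcal{F}$ and decays exponentially as $y\to\infty$, so the right-hand side
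is finite. By Parseval's identity, the left-hand side equals
\begin{equation}
\label{parseval}
\lambda\sum_{n=1}^{\infty}|a_{n}|^{2}n^{k-1}
\int_{0}^{1}y^{k+\theta-2}e^{-4\pi ny/\lambda}\,dy
\gg\sum_{n=1}^{\infty}\frac{|a_{n}|^{2}}{n^{\theta}}.
\end{equation}
The lower bound comes from the range $1/(2n)\le y\le1/n$.

Next take $W=\Phi^{2}$, with $\Phi$ as in \eqref{Phi}. This function is
integrable on $\mathcal{F}$ by (iii), and it is $O(y^{2-2\delta})$ for $y\ge1$.
By \eqref{E-bound}, the right-hand side of \eqref{unfold} is finite when
$\theta>2-2\delta$. The left-hand side is at least
\[
8\lambda\sum_{n=1}^{\infty}|a_{n}|^{2}
\int_{0}^{1}K_{z/2}\left(\frac{2\pi ny}{\lambda}\right)^{2}y^{\theta-1}\,dy
\gg\sum_{n=1}^{\infty}\frac{|a_{n}|^{2}}{n^{\theta}}.\qedhere
\]
\end{proof}

\noindent
\textit{\textbf{Proof of Theorem \ref{thm-main}}}. Both $\delta$ and
$2-2\delta$ are less than $1$, by (i). Thus Lemma \ref{lem-thin} supplies an
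exponent $\theta<1$, and both parts of Theorem \ref{thm-criterion} apply. \qed

\medskip

\noindent
\textit{\textbf{Proof of Theorem \ref{thm-transient}}}. By \eqref{unfold} and
\eqref{parseval} with $\theta=1$, and by Theorem \ref{thm-criterion}(a), it
suffices to show that $E_{1}$ is bounded. This function is at most the
$\Gamma$-invariant function
\[
V(\tau)=\sum_{\gamma\in\Gamma_{\infty}\backslash\Gamma}\min(1,\imagpart\gamma\tau).
\]
For $y\ge1$ and real $u$,
\[
\sum_{j\in\mathbb{Z}}\frac{y}{(x-u+j\lambda)^{2}+y^{2}}\le1+\frac{\pi}{\lambda}.
\]
Hence $V\le C_{0}:=1+(1+\pi/\lambda)Z(1)$ on $y\ge1$, and $C_{0}$ is finite by
\eqref{Z}. By invariance, the same bound holds wherever
$\imagpart\gamma\tau\ge1$ for some $\gamma$.

Let $V_{0}$ be the part of $V$ coming from finitely many
$\gamma_{1},\dots,\gamma_{r}$. On the open set where all
$\imagpart\gamma_{j}\tau<1$, the function $V_{0}$ is harmonic and bounded. It is
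at most $C_{0}$ at the boundary points of this set in $\HH$. It tends to $0$ at
every point of $\mathbb{R}\cup\{\infty\}$ other than the
$\gamma_{j}^{-1}\infty$. The maximum principle for bounded harmonic functions
permits finitely many exceptional boundary points, so $V_{0}\le C_{0}$ on
$\HH$. Therefore $V\le C_{0}$. \qed

\medskip

\noindent
\textit{\textbf{Proof of Proposition \ref{prop-sharp}}}. Proposition
\ref{prop-exist} provides two independent square-integrable forms of the same
weight and sign. A nonzero real combination of them has $F(3)=0$. Choose a
small circle about $s=3$ on which $F$ does not vanish. The series converges
absolutely there, so it is uniformly almost periodic in $t$. Hence every
sufficiently long interval contains a number $t'$ for which
$|F(s+it')-F(s)|<|F(s)|$ on this circle. Rouch\'e's theorem now produces
$\gg T$ zeros near the line $\sigma=3$ up to height $T$. \qed

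\section{Related work of Levinson, Bombieri and Hejhal}
\label{sec-related}

The count in the proof of Theorem \ref{thm-criterion}(b) is the method of
C.~L.~Siegel \cite{siegel} and N.~Levinson \cite{levinson}. One writes $\xi$ as
a real part on the critical line, and bounds the zeros of the auxiliary function
by Littlewood's lemma. That this method detects simple zeros was observed by
A.~Selberg and by D.~R.~Heath-Brown \cite{heath-brown}. For $\zeta(s)$ a
mollifier is needed, and the left side of the rectangle has to stay within
$O(1/\log T)$ of the critical line. The observation made here is that, on the
surfaces of Theorem \ref{thm-main}, the Rankin--Selberg method allows this side
to be placed at a fixed distance, with no mollifier.

Hecke \cite{hecke-1937} extended Hardy's theorem to series satisfying
\eqref{hecke-fe}, under a growth condition on $f$. A positive proportion of
critical zeros was obtained by J.~L.~Hafner \cite{hafner-1983,hafner-1987} for
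eigenforms of the modular group, using their Euler products. For linear
combinations of Euler products, E.~Bombieri and D.~A.~Hejhal
\cite{bombieri-hejhal} proved that almost all zeros are simple and on the line.
They assumed the Riemann hypothesis and a spacing hypothesis for each summand.
Y.~Lamzouri \cite{lamzouri} has obtained $31\%$ of the zeros on the line
unconditionally, for combinations of two Dirichlet $L$-functions. Theorem
\ref{thm-main} reaches the conclusion of Bombieri and Hejhal without
hypotheses, for a different class of series.

Results of a similar shape are known for modifications of $\xi(s)$ that are no
longer a gamma factor times an ordinary Dirichlet series. Hejhal \cite{hejhal}
showed that almost all zeros of certain truncations of Riemann's integral for
$\Xi$ are real. J.~C.~Lagarias \cite{lagarias} found evenly spaced zeros for
$\xi(s+h)\pm\xi(s-h)$ with $h\ge\frac12$.

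\section{Open questions}
\label{sec-future}

The results above stop short of a Riemann hypothesis, and Proposition
\ref{prop-sharp} shows that none holds for the whole class. It is not decided
here whether some square-integrable form has $N(T)-N^{*}(T)=o(T)$, or whether
this difference is always asymptotic to a constant multiple of $T$.

Nothing is proved about $\zeta(s)$, or about forms on surfaces of finite area.
As explained in Note \ref{note-finite}, the hypothesis of Theorem
\ref{thm-criterion} fails for them by a logarithm. Between the two cases lie
the surfaces of infinite area without a Green function, such as infinite cyclic
covers of a modular curve. It would be of interest to determine the proportion
of critical zeros for their square-integrable forms.

\end{document}
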